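\documentclass[11pt, a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[pdfstartview=FitH]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cY}{\mathcal Y}
\newcommand{\W}{\mathcal W}
\newcommand{\m}{\mathfrak m}
\newcommand{\g}{\mathfrak g}
\newcommand{\q}{\mathfrak q}
\newcommand{\sltwo}{\mathfrak{sl}_2}
\newcommand{\cdim}{\dim_{C_1}}
\newcommand{\vac}{\mathbf 1}
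\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Cas}{Cas}

\title{A Kazhdan--Lusztig correspondence for the $W(2,2)$--vertex algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the whole category $\cC$ of grading-restricted $C_1$-cofinite generalized modules for the $W(2,2)$ vertex operator algebra, at every central charge $(c_L,c_W)$ with $c_W\neq0$. Previously only its semisimple subcategory had been identified. We prove that $\cC$ is ribbon equivalent to the Drinfeld category of finite-dimensional modules for the Takiff algebra $\sltwo\otimes\C[\epsilon]/(\epsilon^2)$, with a Casimir tensor that depends explicitly on $c_L-26$. In particular, $\cC$ is never semisimple, its M\"uger center is trivial, and its braided structure determines $c_L$. The theorem holds more generally with the dual numbers replaced by any local commutative Frobenius algebra other than $\C$, so it covers all higher-order Galilean conformal algebras.
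\end{abstract}

\maketitle

\section{Introduction}

The algebra $W(2,2)$ extends the Virasoro algebra by a commuting field of weight two. Zhang and Dong \cite{ZD} studied it in connection with vertex operator algebras of moonshine type, and physicists know it as $\mathfrak{bms}_3$ or as the two-dimensional Galilean conformal algebra. It is a central extension of the Witt algebra tensored with the dual numbers. Other commutative algebras in place of the dual numbers give the vertex operator algebras of Lam \cite{Lam}, among them the higher-order Galilean conformal algebras of \cite{RR}.

Highest weight modules for $W(2,2)$ and their subsingular vectors were analysed in \cite{ZD,R,JZ,JLPZ}, and free field realizations were found in \cite{AR1,AR2}. The central charge is a pair $(c_L,c_W)$. For $c_W\ne0$ the vacuum module is a simple vertex operator algebra which is neither rational nor $C_2$-cofinite.

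For such an algebra, the natural setting for tensor products is the category $\cC$ of grading-restricted $C_1$-cofinite generalized modules. The Virasoro case was treated in \cite{CJORY}. In general, Huang \cite{H} proved that $\cC$ is braided monoidal, and McRae \cite{McR} recently gave a criterion for its rigidity. The finest description one can ask for is an equivalence with an explicit braided category. The model is the theorem of Kazhdan and Lusztig \cite{KL} for affine Lie algebras; see \cite{CDN} for $W$-algebras at irrational level.

The closest earlier work is that of Adamovi\'c, Peng, Radobolja and Yang \cite{APRY}, who treat $W(2,2)$ with $c_Lc_W\neq0$. They show that the objects of $\cC$ have finite length, that the simple objects $L[r]$, $r\in\Z_{>0}$, obey the Clebsch--Gordan rule, and that $\cC$ is rigid. They then identify the semisimple subcategory $\cC^s$ with $\Rep\sltwo$ as a tensor category. This leaves open the extensions between simple objects, and hence the category $\cC$ itself.

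We determine $\cC$ completely. Let $\q=\sltwo\otimes\C[\sigma]/(\sigma^2)$ be the Takiff algebra, let $\Omega$ be the Casimir tensor of $\sltwo$ for the trace form, and put
\[
t=\Omega\otimes\Big(1\otimes\sigma+\sigma\otimes1+\frac{c_L-26}{6}\,\sigma\otimes\sigma\Big)\in\q\otimes\q .
\]
The Drinfeld category $\cD(\q,t)$ consists of all finite-dimensional $\q$-modules, with the braiding and associativity given by $e^{\pi it}$ and a Drinfeld associator. Our main result, Theorem \ref{thm:main}, is that \emph{for all $c_L\in\C$ and $c_W\ne0$ there is an equivalence of ribbon categories}
\[
\cC\simeq\cD(\q,t).
\]
We prove it for the Virasoro algebra over an arbitrary local commutative Frobenius algebra $R\neq\C$, where $\q$ becomes $\sltwo\otimes R$.

Several consequences follow. The category $\cC$ is not semisimple, and we compute all $\Ext^1$ groups between its simple objects. Although $\cC^s$ is symmetric and independent of the central charge, $\cC$ has trivial M\"uger center and determines the vertex operator algebra within our family. We also find reducible highest weight modules in $\cC$, which corrects \cite[Proposition 3.4]{APRY}; see Remark \ref{rem:hw}. Our proofs do not rely on \cite{APRY}, and the theorems of that paper listed above are recovered along the way.

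The proof rests on the Etingof--Gelaki classification of quasisymmetric categories \cite{EG}, which describes $\cC$ by an unknown proalgebraic group and an invariant tensor. We identify both from a single logarithmic module $X$, built from free fields. The monodromy of $X$ with itself is nondegenerate, and this forces $X$ to generate the whole category. The equivalence is thus obtained by reconstruction; we do not realize it by an explicit functor such as Drinfeld--Sokolov reduction.

The paper is organized as follows. Section 2 introduces the algebras and describes the modules $L[r]$. Section 3 classifies the $C_1$-cofinite modules by their composition factors. In Section 4 we compute the fusion rules and the monodromy of $X$. Section 5 contains the equivalence and its consequences.

\section{The algebra $W(2,2)$ and its generalizations}

Throughout, $R$ is a commutative local $\C$-algebra of finite dimension $d\geq2$, with maximal ideal $\m$ and residue map $\chi:R\to\C$. We fix a linear map $c:R\to\C$ such that the form $c(ab)$ is nondegenerate. Let $\W$ be the Lie algebra spanned by elements $L_a(n)$, $n\in\Z$, linear in $a\in R$, and by a central element that acts as $1$ on all our modules, with
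\begin{equation}\label{eq:bracket}
[L_a(m),L_b(n)]=(m-n)L_{ab}(m+n)+\delta_{m,-n}\frac{m^3-m}{12}\,c(ab).
\end{equation}
The subalgebras spanned by the $L_a(n)$ with $n>0$, with $n<0$ and with $n\le-2$ are denoted by $\W^+$, $\W^-$ and $\cN$. A highest weight vector of weight $h\in R^*$ is a nonzero vector $v$ with $\W^+v=0$ and $L_a(0)v=h(a)v$. We write $L(c,h)$ for the irreducible module generated by such a vector.

Define $\sigma\in R$ by $c(\sigma a)=-6\chi(a)$ for all $a$. Then $\sigma$ spans the annihilator of $\m$, so it lies in every nonzero ideal, and in particular in $\m$. Put
\begin{equation}\label{eq:kappa}
\kappa=\tfrac16\,(13d\,\chi-c).
\end{equation}
Since $\kappa(\sigma a)=\chi(a)$, the form $\kappa(ab)$ is nondegenerate. Choose bases $x_\alpha$ and $x^\alpha$ of $R$ that are dual for this form, and set $\tau=\sum_\alpha x_\alpha\otimes x^\alpha$. This tensor is symmetric, and
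\begin{equation}\label{eq:tau}
(a\otimes1)\tau=(1\otimes a)\tau,\qquad \sum_\alpha\chi(x_\alpha)x^\alpha=\sigma,\qquad\sum_\alpha x_\alpha x^\alpha=d\sigma .
\end{equation}
The last identity holds because multiplication by $a$ has trace $d\chi(a)$. As $(\chi\otimes\chi)\tau=\chi(\sigma)=0$, the element $\tau$ of the local algebra $R\otimes R$ is nilpotent. We abbreviate
\[
L(n)=L_1(n),\qquad T(n)=L_\sigma(n).
\]

\begin{example}\label{ex:W22}
Let $R=\C[\epsilon]/(\epsilon^2)$, $c(1)=c_L$ and $c(\epsilon)=c_W\neq0$. Then $\W$ is $W(2,2)$ at central charge $(c_L,c_W)$, with $W(n)=L_\epsilon(n)$. Here $\sigma=-6\epsilon/c_W$, $\kappa(1)=(26-c_L)/6$ and
\[
\tau=1\otimes\sigma+\sigma\otimes1+\frac{c_L-26}{6}\,\sigma\otimes\sigma .
\]
The algebras $R=\C[\epsilon]/(\epsilon^{d})$ give the higher-order Galilean conformal algebras.
\end{example}

For a $\W$-module $M$ we set
\begin{align*}
K(M)&=\{w\in M: L_a(n)w=0\text{ for }a\in R,\ n\ge2\},\\
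K_0(M)&=\{w\in K(M): L_a(n)w=0\text{ for }a\in\m,\ n\ge-1\}.
\end{align*}
The operator $L(-1)$ need not preserve these spaces. We replace it by
\[
F=L(-1)+T(-2)L(1).
\]

\begin{lemma}\label{lem:F}
The space $K_0(M)$ is stable under $L(0)$, $L(1)$ and $F$. If $v\in K_0(M)$ is a highest weight vector of weight $h_0\chi$, where $h_0\in\C$, then
\begin{equation}\label{eq:sl2}
L(1)F^kv=k(2h_0+k-1)F^{k-1}v\qquad(k\geq1).
\end{equation}
\end{lemma}

\begin{proof}
Stability under $L(0)$ and $L(1)$ is immediate from \eqref{eq:bracket}. Let $w\in K_0(M)$. For $a\in\m$ and $n\ge-1$, the operator $L_a(n)$ commutes with $T(-2)$, and $L_a(n)L(-1)w=(n+1)L_a(n-1)w=0$. Hence $L_a(n)Fw=0$. For $n\geq2$ we have $L(n)L(-1)w=3\delta_{n,2}L(1)w$ and
\[
L(n)T(-2)L(1)w=\big((n+2)T(n-2)+\tfrac12\delta_{n,2}\,c(\sigma)\big)L(1)w=-3\delta_{n,2}L(1)w .
\]
Thus $Fw\in K_0(M)$. Finally, $[L(0),F]=F$ and
\[
[L(1),F]w=2L(0)w+3T(-1)L(1)w=2L(0)w,
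\]
which gives \eqref{eq:sl2} by induction.
\end{proof}

The next lemma is proved by a variant of the leading term method of \cite{Billig,R}.

\begin{lemma}\label{lem:free}
The multiplication map $U(\cN)\otimes K_0(M)\to M$ is injective.
\end{lemma}

\begin{proof}
Choose ideals $R=I_1\supset I_2=\m\supset\dots\supset I_{d+1}=0$ with one-dimensional quotients, and elements $a_j\in I_j\setminus I_{j+1}$ with $a_1=1$. Choose $b_j\in R$ with $c(b_jI_{j+1})=0$ and $c(b_ja_j)=-6$. Since $\m I_j\subset I_{j+1}$, nondegeneracy of $c$ gives $b_jI_{j+1}=0$ and $b_ja_j=\sigma$. In particular $b_1=\sigma$.

Let $N_j$ be the space generated from $K_0(M)$ by the operators $L_a(-m)$ with $a\in I_j$ and $m\geq2$. For a partition $\mu=(\mu_1\geq\dots\geq\mu_l)$ with all parts at least $2$, put $L_{j,\mu}=L_{a_j}(-\mu_1)\cdots L_{a_j}(-\mu_l)$. By the PBW theorem it suffices to show, for each $j$, that
\[
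\sum_\mu L_{j,\mu}w_\mu=0,\quad w_\mu\in N_{j+1}\qquad\Longrightarrow\qquad\text{all }w_\mu=0 .
\]
For $n\ge2$ the operator $L_{b_j}(n)$ kills $N_{j+1}$, and
\[
[L_{b_j}(n),L_{a_j}(-m)]=(n+m)T(n-m)-\delta_{m,n}\frac{n^3-n}{2}.
\]

Suppose first that $j\geq2$. Then $T(k)$ kills $N_j$ for $k\geq0$. So if all parts of $\mu$ are at most $n$ and $w\in N_{j+1}$, we get
\begin{equation}\label{eq:remove}
L_{b_j}(n)L_{j,\mu}w=-\frac{n^3-n}{2}\,m_n(\mu)\,L_{j,\mu\setminus n}\,w .
\end{equation}
Here $m_n(\mu)$ is the multiplicity of $n$ in $\mu$, and $\mu\setminus n$ is obtained by removing one part $n$. Given a nontrivial relation, let $n$ be the largest part that occurs in it. Applying $L_{b_j}(n)$ gives a nontrivial relation among shorter partitions. Eventually only the empty partition remains, which is absurd.

Now let $j=1$. Let $N^{(l)}$ be the sum of the spaces $L_{1,\mu}N_2$ over all $\mu$ of length at most $l$, with $N^{(l)}=0$ for $l<0$. The operator $T(k)$ preserves $N_2$ for all $k$ and kills it for $k\ge-1$. By induction on $l$, it preserves $N^{(l)}$ for all $k$ and maps $N^{(l)}$ into $N^{(l-1)}$ for $k\geq-1$. Therefore \eqref{eq:remove} holds modulo $N^{(l-2)}$ when $\mu$ has length $l$. Suppose that a nontrivial sum $\sum L_{1,\mu}w_\mu$ over partitions of length $l$ lies in $N^{(l-1)}$. Applying $T(n)$, with $n$ the largest part that occurs, gives such a sum for $l-1$. For $l=0$ no such sum exists, and the lemma follows.
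\end{proof}

\begin{definition}
For $r\in\Z_{>0}$ let $L[r]=L\big(c,\frac{1-r}{2}\chi\big)$.
\end{definition}

For $W(2,2)$ these are the modules $L[r]$ of \cite{APRY}, and their PBW bases are known from \cite{R,JLPZ}. The following description holds for every $R$.

\begin{proposition}\label{prop:Lr}
Let $M$ be generated by a highest weight vector $v$ of weight $\frac{1-r}2\chi$. Then $M\cong L[r]$ if and only if
\begin{equation}\label{eq:rels}
L_a(-1)v=0\quad(a\in\m),\qquad F^rv=0 .
\end{equation}
Moreover, $L[r]$ is a free $U(\cN)$-module with basis $v,Fv,\dots,F^{r-1}v$.
\end{proposition}

\begin{proof}
In $L[r]$, a vector of positive degree that is killed by $\W^+$ is zero. This applies to $L_a(-1)v$ for $a\in\m$, so $v\in K_0(L[r])$. By Lemma \ref{lem:F} it then applies to $F^rv$. Thus \eqref{eq:rels} holds in $L[r]$.

Conversely, assume \eqref{eq:rels}. The operators $L_a(-1)$ commute with each other and preserve $\cN M$. So $M/\cN M$ is spanned by the vectors $L(-1)^kv$, and $L(-1)^kv\equiv F^kv$ modulo $\cN M$. By induction on the degree, $v,\dots,F^{r-1}v$ generate $M$ over $U(\cN)$. These vectors lie in $K_0(M)$, are nonzero by \eqref{eq:sl2}, and have distinct degrees. By Lemma \ref{lem:free} they form a basis. The same holds for $L[r]$, so the surjection $M\to L[r]$ is an isomorphism.
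\end{proof}

\section{$C_1$-cofinite modules}

Let $V=V(R,c)$ be the $\W$-module induced from the trivial module for the span of the $L_a(n)$ with $n\geq-1$. It is a vertex operator algebra with conformal vector $L(-2)\vac$, strongly generated by the fields $L_a(z)=\sum_nL_a(n)z^{-n-2}$. Its weak modules are the restricted $\W$-modules. By Proposition \ref{prop:Lr} we have $V\cong L[1]$, so $V$ is simple.

\begin{remark}
Nondegeneracy of $c$ is no real restriction. If the form $c(ab)$ has radical $I$, then the fields $L_a(z)$ with $a\in I$ generate a proper ideal of the vacuum module. The simple quotient is then either $V(R/I,c)$ with $\dim R/I\geq2$, or a simple Virasoro vertex operator algebra.
\end{remark}

For a $V$-module $M$, let $C_1(M)$ be the span of the vectors $y_{-1}w$, where $w\in M$ and $y\in V$ has positive weight. The iterate formula shows that $C_1(M)=\cN M$. We put $\cdim M=\dim M/C_1(M)$, and write $M_{[n]}$ for the generalized eigenspace of $L(0)$ with eigenvalue $n$.

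\begin{definition}
Let $\cC=\cC(R,c)$ be the category of grading-restricted generalized $V$-modules $M$ with $\cdim M<\infty$.
\end{definition}

A graded complement of $C_1(M)$ generates $M$. Hence objects of $\cC$ are finitely generated, and $\cdim M=0$ only for $M=0$. On the contragredient module $M'$, the element $L_a(n)$ acts by the transpose of $L_a(-n)$. Consequently
\[
L(c,h)'\cong L(c,h),\qquad \cdim M=\dim K(M').
\]

\begin{proposition}\label{prop:simple}
The simple objects of $\cC$ are the modules $L[r]$, $r\in\Z_{>0}$, and $\cdim L[r]=r$.
\end{proposition}

\begin{proof}
Proposition \ref{prop:Lr} gives $\cdim L[r]=r$. Let $M$ be a simple object of $\cC$. The operators $L_a(0)$ have a common eigenvector $v$ in its lowest weight space, so $M\cong L(c,h)$ for some $h$. As $M'\cong M$, the space $K(M)$ is finite-dimensional.

Let $I$ be the largest ideal contained in $\ker h$. For $a\in I$ the vector $L_a(-1)v$ is killed by $\W^+$, hence is zero. Suppose that $\m\not\subset I$. Choose $b\in\m\setminus I$ with $\m b\subset I$, so that $h(b)\neq0$ and $b^2\in I$. Put $y=L_b(-1)$. For $n\geq1$, the $j$-fold commutator of $L_a(n)$ with $y$ equals
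\[
(n+1)n\cdots(n+2-j)\,L_{ab^j}(n-j).
\]
For $j\geq2$ it kills $v$, since either the coefficient vanishes, or $n-j\geq-1$ and $ab^j\in I$. Therefore
\[
L_a(n)y^kv=k(n+1)\,y^{k-1}L_{ab}(n-1)v\qquad(n\geq1).
\]
This shows that $y^kv\in K(M)$ and $L(1)y^kv=2kh(b)y^{k-1}v$. So all the $y^kv$ are nonzero, and $K(M)$ is infinite-dimensional, a contradiction.

Thus $h=h_0\chi$ and $v\in K_0(M)$. The vectors $F^kv$ lie in $K(M)$, so one of them vanishes. By \eqref{eq:sl2} this forces $2h_0=1-r$ for some $r\in\Z_{>0}$.
\end{proof}

\begin{theorem}\label{thm:length}
The objects of $\cC$ are exactly the generalized $V$-modules of finite length whose composition factors are among the $L[r]$. The function $\cdim$ is additive on short exact sequences in $\cC$, and $\Ext^1_{\cC}(V,V)=0$.
\end{theorem}

\begin{proof}
Since $L[r]$ is free over $U(\cN)$, any exact sequence of $V$-modules
\[
0\to N\to M\to L[r]\to0
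\]
splits over $U(\cN)$. Hence $\cdim M=\cdim N+r$. A nonzero object of $\cC$ is finitely generated, so it has a simple quotient, which is some $L[r]$. The first two claims follow by induction on $\cdim M$ in one direction and on the length in the other.

Let $M$ be a self-extension of $V$. It has no negative weights, and $M_{[1]}=0$. So a lift $w\in M_{[0]}$ of $\vac$ is killed by $\W^+$ and by all $L_a(-1)$, and hence by $L_a(0)=\frac12[L_a(1),L(-1)]$. Then $\vac\mapsto w$ splits the extension.
\end{proof}

We use three general results. All intertwining operators are allowed to be logarithmic.

\begin{theorem}\label{thm:general}
Let $V$ be a vertex operator algebra and $\cC$ its category of grading-restricted $C_1$-cofinite generalized modules.
\begin{enumerate}
\item \cite{H} The category $\cC$ is braided monoidal, with twist $\theta=e^{2\pi iL(0)}$. Morphisms $M_1\boxtimes M_2\to M_3$ correspond to intertwining operators of type $\binom{M_3}{M_1\,M_2}$.
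\item \cite[Theorem 1.4]{McR} If $V$ is simple, $V'\cong V$, and $\cC$ is closed under contragredients, then $\cC$ is a locally finite abelian ribbon category. In particular it is rigid.
\item \textup{(Nahm's inequality \cite{N}; see \cite{Miy}, \cite[Proposition 3.6]{MS} and \cite[Section 3]{H})} Let $M_1,M_2\in\cC$, and let $M_3$ be a grading-restricted generalized module spanned by the coefficients of an intertwining operator of type $\binom{M_3}{M_1\,M_2}$. Then $\cdim M_3\le\cdim M_1\cdot\cdim M_2$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:ribbon}
The category $\cC(R,c)$ is a rigid braided tensor category. For each object $M$, the length of $M^{\boxtimes n}$ is at most $(\cdim M)^n$.
\end{corollary}

\begin{proof}
The modules $L[r]$ are self-contragredient, so $\cC$ is closed under contragredients by Theorem \ref{thm:length}. The same theorem bounds the length of an object by $\cdim$. Now apply Theorem \ref{thm:general}.
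\end{proof}

\section{The fusion rules and the monodromy in the category $\cC$}

In this section we realize $V$ by free fields. This gives the fusion rules for all $R$, as well as the logarithmic module from which $\cC$ will be reconstructed.

\subsection{Free field realization}

Consider the Heisenberg vertex algebra generated by fields $J_a(z)=\sum_n J_a(n)z^{-n-1}$, linear in $a\in R$, with
\[
[J_a(m),J_b(n)]=2m\,\delta_{m,-n}\,\kappa(ab).
\]
Put $\gamma=1-d\sigma$ and
\begin{equation}\label{eq:ff}
L_a(z)=\frac14\sum_\alpha{:}J_{ax_\alpha}(z)J_{x^\alpha}(z){:}+\frac12\,\partial J_{a\gamma}(z).
\end{equation}
This is the Feigin--Fuchs formula over $R$. For $d=2$, compare \cite{AR1,AR2}.

\begin{lemma}
The modes of the fields \eqref{eq:ff} satisfy \eqref{eq:bracket}, and
\begin{equation}\label{eq:LJ}
[L_a(m),J_b(n)]=-nJ_{ab}(m+n)-m(m+1)\,\delta_{m,-n}\,\kappa(ab\gamma).
\end{equation}
\end{lemma}

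\begin{proof}
Let $Q_a$ be the quadratic term in \eqref{eq:ff}. Wick's formula and \eqref{eq:tau} give the $\lambda$-brackets
\[
[Q_a{}_\lambda J_b]=(\partial+\lambda)J_{ab},\qquad[Q_a{}_\lambda Q_b]=(\partial+2\lambda)Q_{ab}+\frac{\lambda^3}{12}\,d\chi(ab).
\]
The first one yields \eqref{eq:LJ}. In $[L_a{}_\lambda L_b]$, the two mixed terms add up to $\frac12(\partial+2\lambda)\partial J_{ab\gamma}$, and the two linear terms contribute $-\frac12\lambda^3\kappa(ab\gamma^2)$. Since $\gamma^2=1-2d\sigma$, the central term is $\frac{\lambda^3}{12}(13d\chi-6\kappa)(ab)=\frac{\lambda^3}{12}c(ab)$.
\end{proof}

Let $B$ be a finite-dimensional commutative local algebra and $\Lambda:R\to B$ a linear map. The Fock module $\cF_\Lambda$ is induced from the free $B$-module $Bv_\Lambda$, on which $J_a(0)$ acts by $\Lambda(a)$ and the positive modes act by zero. It is a grading-restricted generalized $V$-module, and $B$ acts on it by endomorphisms. From \eqref{eq:ff} and \eqref{eq:tau} we obtain
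\begin{equation}\label{eq:top}
\begin{aligned}
L_a(0)v_\Lambda&=\Big(\frac14\sum_\alpha\Lambda(ax_\alpha)\Lambda(x^\alpha)-\frac12\Lambda(a\gamma)\Big)v_\Lambda,\\
L_a(-1)v_\Lambda&=\frac12\sum_\alpha\Lambda(ax^\alpha)J_{x_\alpha}(-1)v_\Lambda .
\end{aligned}
\end{equation}

Given $\Lambda_1:R\to B_1$ and $\Lambda_2:R\to B_2$, set $B=B_1\otimes B_2$ and $\Lambda=\Lambda_1\otimes1+1\otimes\Lambda_2$. The usual exponential vertex operator is an intertwining operator $\cY$ of type $\binom{\cF_\Lambda}{\cF_{\Lambda_1}\,\cF_{\Lambda_2}}$, compatible with the actions of $B_1$ and $B_2$, such that
\begin{equation}\label{eq:vo}
\cY(v_{\Lambda_1},z)v_{\Lambda_2}=z^{\nu}\exp\Big(\sum_{n\geq1}\frac{z^n}{2n}\sum_\alpha\Lambda_1(x^\alpha)J_{x_\alpha}(-n)\Big)v_\Lambda ,
\end{equation}
where $\nu=\frac12(\Lambda_1\otimes\Lambda_2)(\tau)$. Indeed, apart from the factor $z^\nu$, the operator for complex weights depends polynomially on the weights, so its defining identities persist for weights in $B$ (cf.\ \cite{Mil}). Below $\nu$ is always nilpotent, and $z^\nu$ means $e^{\nu\log z}$.

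\subsection{The existence of intertwining operators}

First take $B=\C$ and $\Lambda=(r-1)\chi$, and write $v_r$ for $v_\Lambda$.

\begin{proposition}\label{prop:int}
The vector $v_r$ generates a copy of $L[r]$. For each $r\geq1$ there is an intertwining operator $\cY$ of type $\binom{L[r+1]}{L[2]\ L[r]}$ with
\[
\cY(v_2,z)v_r\in v_{r+1}+zL[r+1][[z]].
\]
\end{proposition}

\begin{proof}
Put $p=\frac12J_\sigma(-1)$. By \eqref{eq:top} and \eqref{eq:tau}, $v_r$ is a highest weight vector of weight $\frac{1-r}2\chi$, and $L_a(-1)v_r=(r-1)\chi(a)\,pv_r$. The modes $J_\sigma(n)$ commute with each other and kill $v_r$ for $n\geq0$, and $L_\sigma(z)=\frac14J_\sigma(z)^2+\frac12\partial J_\sigma(z)$. Together with \eqref{eq:LJ} this gives
\begin{align*}
L(1)p^kv_r&=-kp^{k-1}v_r,\\
L(-1)p^kv_r&=(r-1)p^{k+1}v_r+\tfrac k2J_\sigma(-2)p^{k-1}v_r,\\
T(-2)p^kv_r&=\big(p^2+\tfrac12J_\sigma(-2)\big)p^kv_r .
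\end{align*}
Hence $Fp^kv_r=(r-1-k)p^{k+1}v_r$, and so $F^rv_r=0$. By Proposition \ref{prop:Lr}, $v_r$ generates $L[r]$.

Now restrict \eqref{eq:vo} to $L[2]\otimes L[r]$. Here $\nu=0$, so $\phi(z)=\cY(v_2,z)v_r$ is a power series beginning with $v_{r+1}+zpv_{r+1}$. Both of these coefficients lie in $L[r+1]$, because $pv_{r+1}=\frac1rL(-1)v_{r+1}$. The relation $F^2v_2=0$ reads $L(-1)^2v_2=T(-2)v_2$. Since $T(n)v_r=0$ for $n\geq-1$, the iterate formula gives
\[
\phi''(z)=\sum_{n\geq2}z^{n-2}\,T(-n)\phi(z).
\]
By induction all coefficients of $\phi$ lie in $L[r+1]$. Thus the induced intertwining operator with values in $\cF_{r\chi}/L[r+1]$ vanishes on the pair of generators $v_2,v_r$. It therefore vanishes identically, by the argument of \cite[Proposition 11.9]{DL}. So $\cY$ takes values in $L[r+1]$.
\end{proof}

\subsection{The fusion rules}

For $W(2,2)$ with $c_L\neq0$, the decomposition below is \cite[Theorem 4.10]{APRY}.

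\begin{theorem}\label{thm:fusion}
In $\cC$ we have
\[
L[r]\boxtimes L[r']\cong\bigoplus_{j=0}^{\min\{r,r'\}-1}L[r+r'-1-2j],
\]
and the square of the braiding on this product is the identity. The braiding of $L[2]$ with itself is the identity on the summand $L[3]$.
\end{theorem}

\begin{proof}
Let $r\geq2$. Proposition \ref{prop:int} gives nonzero intertwining operators of types $\binom{L[r+1]}{L[2]\ L[r]}$ and $\binom{L[r]}{L[2]\ L[r-1]}$. The adjoint \cite{FHL} of the second one has type $\binom{L[r-1]}{L[2]\ L[r]}$. We obtain a surjection
\[
L[2]\boxtimes L[r]\to L[r-1]\oplus L[r+1].
\]
The target has $\cdim=2r$, and the source has $\cdim\le2r$ by Nahm's inequality. By additivity the kernel is zero. The general rule follows by associativity and induction on $r$.

The twist acts on $L[r]$ by $(-1)^{r-1}$. Hence it acts on $L[r]\boxtimes L[r']$ by $(-1)^{r+r'}$, and the balancing equation shows that the square of the braiding is trivial. Finally, the braiding carries an intertwining operator $\cY(w_1,z)w_2$ to $e^{zL(-1)}\cY(w_2,e^{\pi i}z)w_1$. For the operator of Proposition \ref{prop:int} with $r=2$ and $w_1=w_2=v_2$, both series begin with $v_3$. This proves the last claim.
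\end{proof}

\begin{remark}
Rigidity was not used in this proof. So it can also be deduced from Theorem \ref{thm:fusion} by means of \cite{EP} and \cite[Theorem 4.4.1]{CMY}, as is done in \cite{APRY}.
\end{remark}

\subsection{A logarithmic module and its monodromy}

Now take $B=R$ and $\Lambda=\mathrm{id}$, and write $v=v_{\mathrm{id}}$. Let $X\subset\cF_{\mathrm{id}}$ be the submodule generated by $Rv$. The algebra $R$ acts on $X$ by endomorphisms.

\begin{proposition}\label{prop:X}
The module $X$ belongs to $\cC$. It has length $d$, all its composition factors are $L[2]$, and $X/\m X\cong L[2]$. Let $\cM$ be the square of the braiding on $X\boxtimes X$, where $R\otimes R$ acts by functoriality. Then $L[3]$ is not a composition factor of the image of $\cM-e^{\pi i\tau}$.
\end{proposition}

\begin{proof}
Put $\mathbf J(n)=\sum_\alpha x^\alpha J_{x_\alpha}(n)$ and $\eta=-\frac12+\frac{3d}4\sigma\in R$. By \eqref{eq:top},
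\[
L_a(0)v=a\eta v,\qquad L_a(-1)v=\tfrac12a\mathbf J(-1)v=aL(-1)v .
\]
It follows that $L(-1)^2v=\big(\frac14\mathbf J(-1)^2+\frac12\mathbf J(-2)\big)v$. On the other hand,
\[
L_a(-2)v=\Big(\frac14\sum_\alpha J_{ax_\alpha}(-1)J_{x^\alpha}(-1)+\frac12a\mathbf J(-2)+\frac12J_{a\gamma}(-2)\Big)v .
\]
Using \eqref{eq:tau} and $d\sigma+\gamma=1$, we find
\[
\sum_\alpha x^\alpha L_{x_\alpha}(-2)v=\Big(\frac14\mathbf J(-1)^2+\frac12(d\sigma+\gamma)\mathbf J(-2)\Big)v=L(-1)^2v .
\]
Thus $L(-1)^2v\in C_1(X)$. As $X=U(\W^-)Rv$, the quotient $X/C_1(X)$ is spanned by $Rv$ and $RL(-1)v$. Hence $X\in\cC$.

The weights of $X$ lie in $-\frac12+\Z_{\geq0}$, so its only possible composition factor is $L[2]$. The length of a subquotient of $X$ is then the dimension of its weight $-\frac12$ space. This space is $Rv$ for $X$ and $Rv/\m v$ for $X/\m X$, which proves the second sentence of the proposition.

Apply \eqref{eq:vo} with $\Lambda_1=\Lambda_2=\mathrm{id}$, so that $\Lambda(a)=a\otimes1+1\otimes a$. The coefficients of the restriction of $\cY$ to $X\otimes X$ span a submodule of $\cF_\Lambda$. It belongs to $\cC$ by Nahm's inequality, and it contains $(\cF_\Lambda)_{[-1]}=(R\otimes R)v_\Lambda$. We get an $R\otimes R$-linear morphism $X\boxtimes X\to\cF_\Lambda$ that is surjective in weight $-1$. Since $\boxtimes$ is exact, the composition factors of $X\boxtimes X$ are $d^2$ copies of $L[3]$ and $d^2$ copies of $L[1]$. So $(X\boxtimes X)_{[-1]}$ has dimension $d^2$, and our morphism is bijective in weight $-1$. By \eqref{eq:top}, $L(0)$ acts on this space by
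\[
\eta\otimes1+1\otimes\eta+\tfrac12\tau .
\]
The endomorphisms $\theta_X$ and $e^{2\pi i\eta}$ of $X$ agree on $Rv$, hence everywhere. The balancing equation $\theta_{X\boxtimes X}=\cM\circ(\theta_X\boxtimes\theta_X)$ now shows that $\cM=e^{\pi i\tau}$ on $(X\boxtimes X)_{[-1]}$. So the image of $\cM-e^{\pi i\tau}$ has no vector of weight $-1$, whereas $L[3]$ has one.
\end{proof}

\section{Correspondence to $\Rep(\sltwo\otimes R)$}

We first recall a construction of Drinfeld \cite{Dr}, in the form given in \cite{EG}. Let $G$ be an affine proalgebraic supergroup with Lie superalgebra $\g$. Let $u\in G$ satisfy $u^2=1$ and act on the functions on $G$ by parity. Write $\Rep(G,u)$ for the category of finite-dimensional representations on which $u$ acts by parity. A tensor $t_G\in(S^2\g)^G$ is called \emph{nilpotent} if it acts by zero on the tensor product of any two irreducible representations.

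For nilpotent $t_G$, let $\cD(G,u,t_G)$ be $\Rep(G,u)$ with its usual tensor product and with the braiding and associativity isomorphisms
\[
P\circ e^{\pi it_G},\qquad \Phi\big(2\pi i\,(t_G)_{12},\,2\pi i\,(t_G)_{23}\big).
\]
Here $P$ is the flip of superspaces and $\Phi$ is a Drinfeld associator. The series terminate on each product of objects, and up to equivalence the category does not depend on $\Phi$. Our $t_G$ differs from the tensor in \cite{EG} by the factor $2\pi i$.

\begin{theorem}[{\cite[Theorem 2.18]{EG}}]\label{thm:EG}
Let $\mathcal A$ be a rigid braided tensor category over $\C$, with finite-dimensional morphism spaces, objects of finite length and $\operatorname{End}(\vac)=\C$. Suppose that the lengths of the tensor powers of each object grow at most exponentially, and that the square of the braiding is the identity on the product of any two simple objects. Then $\mathcal A$ is braided tensor equivalent to $\cD(G,u,t_G)$ with $t_G$ nilpotent, and the triple $(G,u,t_G)$ is unique up to isomorphism.
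\end{theorem}

Our target is the following instance. Regard $SL_2(R)$ as a connected complex algebraic group, with Lie algebra $\q=\sltwo\otimes R$. Its representations are exactly the finite-dimensional $\q$-modules, because the ideal $\sltwo\otimes\m=[\q,\operatorname{rad}\q]$ acts nilpotently on every such module. Let $\Omega\in\sltwo\otimes\sltwo$ be the Casimir tensor of the trace form, which acts on $\C^2\otimes\C^2$ by $P-\frac12$. The tensor
\[
t=\Omega\otimes\tau\in(\sltwo\otimes\sltwo)\otimes(R\otimes R)=\q\otimes\q
\]
is symmetric, invariant, nondegenerate and nilpotent. We write $\cD(\q,t)$ for $\cD(SL_2(R),1,t)$. Let $\Cas\in U(\q)$ be the image of $t$ under multiplication, and let $\zeta=-I\in SL_2(R)$. We equip $\cD(\q,t)$ with the twist $\zeta e^{\pi i\Cas}$.

By Corollary \ref{cor:ribbon} and Theorem \ref{thm:fusion}, Theorem \ref{thm:EG} applies to $\cC$. Fix a braided tensor equivalence
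\[
\Psi:\cC\to\cD(G,u,t_G),
\]
and put $E_r=\Psi(L[r])$. It remains to identify $G$ and $t_G$.

\begin{lemma}\label{lem:G}
The supergroup $G$ is an ordinary connected group, $u=1$, and $\dim E_r=r$. Every homomorphism from $G$ to $\mathbb G_m$ or $\mathbb G_a$ is trivial. The action on $E_2$ defines a surjection $G\to SL_2(\C)$ with prounipotent kernel.
\end{lemma}

\begin{proof}
Let $(m|n)$ be the dimension of $E_2$. We have $m+n\geq2$, since $E_2\otimes E_2\cong E_1\oplus E_3$. The braiding on this product is $P$, and it is the identity on $E_3$ by Theorem \ref{thm:fusion}. So the $(-1)$-eigenspace of $P$ lies in $E_1$, and
\[
\binom m2+mn+\binom{n+1}2\le1 .
\]
This forces $(m|n)=(2|0)$. By the fusion rules, each $E_r$ is purely even of dimension $r$. Then every object of $\Rep(G,u)$ is purely even, so $G$ is an ordinary group and $u=1$.

There are no nontrivial homomorphisms to $\mathbb G_m$, because $E_1$ is the only one-dimensional representation. There are none to $\mathbb G_a$, because $\Ext^1_\cC(V,V)=0$. In particular $G$ acts on $E_2$ through $SL_2(\C)$.

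Every $E_r$ occurs in a tensor power of $E_2$. So the kernel of $G\to SL_2(\C)$ acts trivially on all irreducible representations, and is prounipotent. The image has irreducible representations of every dimension. A proper closed subgroup of $SL_2(\C)$ has solvable identity component, so its irreducible representations have bounded dimension. Hence the image is $SL_2(\C)$, and $G$ is connected.
\end{proof}

\begin{proposition}\label{prop:onto}
The $R$-module $E=\Psi(X)$ is free of rank two. The action of $G$ on $E$ defines a surjection $\rho:G\to SL_2(R)$ whose differential maps $t_G$ to $t$.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:X}, $\dim E=2d$ and $E/\m E\cong E_2$. Nakayama's lemma gives $E\cong R^2$. The group $G$ acts $R$-linearly. Its determinant takes values in $R^\times\cong\mathbb G_m\times\mathbb G_a^{d-1}$, so it is trivial by Lemma \ref{lem:G}. This defines $\rho$.

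Let $\mathfrak h\subset\q$ be the Lie algebra of $\rho(G)$. It maps onto $\sltwo$, so it contains a Levi subalgebra of $\q$. By Malcev's theorem we can choose the $R$-basis of $E$ so that $\sltwo\otimes1\subset\mathfrak h$. Then $\mathfrak h$ is an $\sltwo$-submodule of $\q$, so $\mathfrak h=\sltwo\otimes R'$ for a subspace $R'\subset R$. The image of $t_G$ in $\mathfrak h\otimes\mathfrak h$ is $\sltwo$-invariant, so it equals $\Omega\otimes\tau'$ with $\tau'\in R'\otimes R'$. The element $\tau'$ is nilpotent, because $t_G$ acts by zero on $E_2\otimes E_2$.

We now compare monodromies on
\[
E\otimes E=(\C^2\otimes\C^2)\otimes(R\otimes R).
\]
The equivalence $\Psi$ carries $\cM$ to $e^{2\pi i\,\Omega\otimes\tau'}$, and it respects the actions of $R\otimes R$. On the subspace $S^2\C^2\otimes(R\otimes R)$ this operator is multiplication by $e^{\pi i\tau'}$. By Proposition \ref{prop:X}, the image of $e^{2\pi i\,\Omega\otimes\tau'}-e^{\pi i\tau}$ has only trivial composition factors. As an $\sltwo$-module it therefore contains no copy of $S^2\C^2$. Hence $e^{\pi i\tau'}=e^{\pi i\tau}$ in $R\otimes R$. Both exponents are nilpotent, so $\tau'=\tau$.

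Finally, $\tau$ has rank $d$ and lies in $R'\otimes R'$. Thus $R'=R$ and $\mathfrak h=\q$, so $\rho$ is surjective.
\end{proof}

The next argument is a Lie-theoretic analogue of M\"uger's theorem that a modular subcategory splits off as a factor \cite{Mu}.

\begin{proposition}\label{prop:inj}
The homomorphism $\rho$ is an isomorphism.
\end{proposition}

\begin{proof}
The group $G$ is the inverse limit of its algebraic quotients $G_1$ through which $\rho$ factors. It suffices to show that each induced map $\rho_1:G_1\to SL_2(R)$ is injective. By Lemma \ref{lem:G} its kernel is unipotent, and hence connected. Let $\mathfrak k$ be the Lie algebra of this kernel, let $\g_1$ be that of $G_1$, and let $t_1\in\g_1\otimes\g_1$ be the image of $t_G$.

Since $t_1$ is invariant, the map
\[
\q^*\to\g_1,\qquad\xi\mapsto\big((\xi\circ d\rho_1)\otimes\mathrm{id}\big)(t_1)
\]
is a homomorphism of $\g_1$-modules. Its image $\mathfrak a$ is therefore an ideal. Its composition with $d\rho_1$ is the map $\q^*\to\q$ defined by $t$, which is bijective. Hence $\g_1=\mathfrak a\oplus\mathfrak k$ is a direct sum of ideals, and the nilpotent Lie algebra $\mathfrak k$ is a quotient of $\g_1$.

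On the other hand, $G_1$ is connected and has no nontrivial homomorphism to $\mathbb G_m$ or $\mathbb G_a$. So $\g_1=[\g_1,\g_1]$, which forces $\mathfrak k=0$.
\end{proof}

We can now state the main result.

\begin{theorem}\label{thm:main}
Let $R\ne\C$ be a finite-dimensional commutative local algebra, and let $c:R\to\C$ define a nondegenerate form. Let $\tau$ be the tensor inverse to the form $\kappa(ab)$, where $\kappa=\frac16(13\dim R\cdot\chi-c)$. Then there is an equivalence of ribbon categories
\[
\Psi:\cC(R,c)\xrightarrow{\ \sim\ }\cD(\sltwo\otimes R,\ \Omega\otimes\tau).
\]
It sends $L[r]$ to the irreducible module of dimension $r$, and $\dim\Psi(M)=\cdim M$ for every object $M$.

In particular, for $W(2,2)$ at any central charge $(c_L,c_W)$ with $c_W\neq0$, the category $\cC$ is ribbon equivalent to the Drinfeld category of the Takiff algebra $\sltwo\otimes\C[\sigma]/(\sigma^2)$ with
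\[
t=\Omega\otimes\Big(1\otimes\sigma+\sigma\otimes1+\frac{c_L-26}{6}\,\sigma\otimes\sigma\Big).
\]
\end{theorem}

\begin{proof}
Propositions \ref{prop:onto} and \ref{prop:inj} give the braided tensor equivalence. The functions $\dim\Psi(M)$ and $\cdim M$ are additive and agree on simple objects.

It remains to compare twists. The coproduct of $\Cas$ is $\Cas\otimes1+1\otimes\Cas+2t$, so $e^{\pi i\Cas}$ satisfies the balancing equation, as does $\Psi(\theta)$. Their ratio is a tensor automorphism of the identity functor of $\Rep SL_2(R)$. It is therefore given by a central element of $SL_2(R)$, that is, by $I$ or $\zeta$. On $E_2$ we have $\Cas=0$ and $\Psi(\theta)=-1$, so the ratio is $\zeta$. The statement for $W(2,2)$ follows from Example \ref{ex:W22}.
\end{proof}

Restricting $\Psi$ to semisimple objects gives a braided equivalence $\cC^s\simeq\Rep\sltwo$, which recovers \cite[Theorem 5.3]{APRY}. The remaining statements concern the part of $\cC$ that $\cC^s$ does not see.

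\begin{corollary}\label{cor:ext}
We have
\[
\dim\Ext^1_\cC(L[r],L[r'])=\begin{cases}\dim\m/\m^2&\text{if }|r-r'|=2\text{ or }r=r'\geq2,\\0&\text{otherwise.}\end{cases}
\]
Thus $\cC$ is not semisimple, and it has exactly two blocks, given by the parity of $r$. Its M\"uger center consists of the direct sums of copies of $V$.
\end{corollary}

\begin{proof}
An extension of $E_r$ by $E_{r'}$ splits over $\sltwo$. It is determined by the action of $\sltwo\otimes\m$, which must vanish on the commutator subalgebra $\sltwo\otimes\m^2$. Hence
\[
\Ext^1(E_r,E_{r'})\cong\operatorname{Hom}_{\sltwo}\big(\sltwo\otimes(\m/\m^2)\otimes E_r,\,E_{r'}\big),
\]
and the formula follows from the Clebsch--Gordan rule.

If $M$ has trivial monodromy with $X$, then $t$ acts by zero on $\Psi(M)\otimes R^2$. Since $R^2$ is a faithful $\q$-module and $t$ is nondegenerate, $\q$ acts by zero on $\Psi(M)$.
\end{proof}

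\begin{remark}\label{rem:hw}
For $r\geq3$, a non-split extension $0\to L[r-2]\to M\to L[r]\to0$ is generated by its one-dimensional lowest weight space. So $\cC$ contains reducible highest weight modules, contrary to \cite[Proposition 3.4]{APRY}. The classification of simple objects in that proposition is correct.

Here is a direct check for $W(2,2)$ and $r=3$. In the Verma module of highest weight $-\chi$, the vector $w=W(-1)v$ is a highest weight vector of weight $0$. Let $M_1$ be the quotient by the submodule generated by $L(-1)w$ and $W(-1)w$. In $M_1$ the vector $w$ generates a copy of $V$, and $F^3v$ is killed by $\W^+$ in $M_1/V$. Lift it to $S\in(M_1)_{[2]}$. Then $L_a(1)S\in V_{[1]}=0$ and $L_a(2)S\in\C w$. As $c$ is nondegenerate, we can add a vector $L_b(-2)w$ to $S$ so that $\W^+S=0$. The submodule generated by $S$ now has weights at least $2$, so it does not contain $w$. The quotient of $M_1$ by this submodule is a highest weight module and an extension of $L[3]$ by $L[1]$.
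\end{remark}

\begin{corollary}
The categories $\cC(R,c)$ and $\cC(\widetilde R,\tilde c)$ are braided tensor equivalent if and only if there is an algebra isomorphism $\varphi:R\to\widetilde R$ with $c=\tilde c\circ\varphi$. Reversing the braiding of $\cC(R,c)$ gives $\cC(R,26d\chi-c)$. For $W(2,2)$, the braided category therefore determines $c_L$, and reversal replaces $c_L$ by $52-c_L$.
\end{corollary}

\begin{proof}
Such a $\varphi$ induces an isomorphism of the Lie algebras \eqref{eq:bracket} that fixes the $L(n)$, and hence an equivalence. Conversely, by the uniqueness in Theorem \ref{thm:EG}, an equivalence gives a Lie algebra isomorphism $\sltwo\otimes R\to\sltwo\otimes\widetilde R$ carrying $t$ to $\tilde t$. Inner automorphisms fix $\tilde t$, so by Malcev's theorem we may assume that it is the identity on $\sltwo\otimes1$. It then has the form $\mathrm{id}\otimes\varphi$, where $\varphi$ is an algebra isomorphism carrying $\tau$ to $\tilde\tau$. By \eqref{eq:kappa} this means $c=\tilde c\circ\varphi$.

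For the reversed braiding, Theorem \ref{thm:fusion} holds unchanged, and Proposition \ref{prop:X} holds with $-\tau$ in place of $\tau$. The proof of Theorem \ref{thm:main} then gives $\cD(\q,-t)$. Replacing $\kappa$ by $-\kappa$ in \eqref{eq:kappa} replaces $c$ by $26d\chi-c$.
\end{proof}

Finally, the correspondence can be phrased in terms of a quantum group.

\begin{corollary}
The category $\cC(R,c)$ admits a fiber functor. Hence it is braided tensor equivalent to the category of finite-dimensional comodules over a coquasitriangular Hopf algebra.
\end{corollary}

\begin{proof}
By \cite[Section 3.1]{EG}, which rests on Etingof--Kazhdan quantization, a nilpotent solution $\mathbf r\in\q\otimes\q$ of the classical Yang--Baxter equation with $\mathbf r+\mathbf r_{21}=t$ defines a fiber functor on $\cD(\q,t)$. Let $\mathbf r_0$ be the standard solution for $\sltwo$, normalized by $\mathbf r_0+(\mathbf r_0)_{21}=\Omega$. By \eqref{eq:tau} we have $\tau_{12}\tau_{13}=\tau_{12}\tau_{23}=\tau_{13}\tau_{23}$. So $\mathbf r=\mathbf r_0\otimes\tau$ is such a solution, and Tannakian reconstruction gives the Hopf algebra.
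\end{proof}

\begin{thebibliography}{99}

\bibitem{APRY} D. Adamovi\'c, M. Peng, G. Radobolja, J. Yang, The tensor category for $W(2,2)$-vertex algebra, arXiv:2609.02202.

\bibitem{AR1} D. Adamovi\'c, G. Radobolja, Free field realization of the twisted Heisenberg--Virasoro algebra at level zero and its applications, {\em J. Pure Appl. Algebra} {\bf 219} (2015), 4322--4342.

\bibitem{AR2} D. Adamovi\'c, G. Radobolja, On free field realizations of $W(2,2)$-modules, {\em SIGMA} {\bf 12} (2016), 113.

\bibitem{Billig} Y. Billig, Representations of the twisted Heisenberg--Virasoro algebra at level zero, {\em Canad. Math. Bull.} {\bf 46} (2003), 529--537.

\bibitem{CDN} T. Creutzig, G. Dhillon, S. Nakatsuka, The Kazhdan--Lusztig category of $W$-algebras of simply-laced Lie algebras at irrational levels, arXiv:2603.04667.

\bibitem{CJORY} T. Creutzig, C. Jiang, F. Orosz Hunziker, D. Ridout, J. Yang, Tensor categories arising from the Virasoro algebra, {\em Adv. Math.} {\bf 380} (2021), 107601.

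\bibitem{CMY} T. Creutzig, R. McRae, J. Yang, On ribbon categories for singlet vertex algebras, {\em Comm. Math. Phys.} {\bf 387} (2021), 865--925.

\bibitem{DL} C. Dong, J. Lepowsky, {\em Generalized Vertex Algebras and Relative Vertex Operators}, Progress in Mathematics {\bf 112}, Birkh\"auser, Boston, 1993.

\bibitem{Dr} V. Drinfeld, On quasitriangular quasi-Hopf algebras and a group closely connected with $\mathrm{Gal}(\overline{\mathbb Q}/\mathbb Q)$, {\em Leningrad Math. J.} {\bf 2} (1991), 829--860.

\bibitem{EG} P. Etingof, S. Gelaki, Quasisymmetric and unipotent tensor categories, {\em Math. Res. Lett.} {\bf 15} (2008), 857--866; numbering as in arXiv:0708.1487.

\bibitem{EP} P. Etingof, D. Penneys, Rigidity of non-negligible objects of moderate growth in braided categories, {\em Forum Math. Pi} {\bf 14} (2026), e7.

\bibitem{FHL} I. Frenkel, Y.-Z. Huang, J. Lepowsky, On axiomatic approaches to vertex operator algebras and modules, {\em Mem. Amer. Math. Soc.} {\bf 104} (1993), no. 494.

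\bibitem{H} Y.-Z. Huang, $C_1$-cofiniteness and vertex tensor categories, arXiv:2509.20737.

\bibitem{JLPZ} W. Jiang, D. Liu, Y. Pei, K. Zhao, Singular vectors, characters, and composition series for the $N=1$ BMS superalgebra, arXiv:2412.17000.

\bibitem{JZ} W. Jiang, W. Zhang, Verma modules over the $W(2,2)$ algebras, {\em J. Geom. Phys.} {\bf 98} (2015), 118--127.

\bibitem{KL} D. Kazhdan, G. Lusztig, Tensor structures arising from affine Lie algebras I--IV, {\em J. Amer. Math. Soc.} {\bf 6} (1993), 905--1011, and {\bf 7} (1994), 335--453.

\bibitem{Lam} C. H. Lam, Construction of vertex operator algebras from commutative associative algebras, {\em Comm. Algebra} {\bf 24} (1996), 4339--4360.

\bibitem{McR} R. McRae, Rigidity for pivotal braided r-categories of moderate growth and applications to vertex operator algebras, arXiv:2611.17732.

\bibitem{MS} R. McRae, V. Sopin, Fusion and (non)-rigidity of Virasoro Kac modules in logarithmic minimal models at $(p,q)$-central charge, arXiv:2302.08907.

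\bibitem{Mil} A. Milas, Logarithmic intertwining operators and vertex operators, {\em Comm. Math. Phys.} {\bf 277} (2008), 497--529.

\bibitem{Miy} M. Miyamoto, $C_1$-cofiniteness and fusion products of vertex operator algebras, in {\em Conformal Field Theories and Tensor Categories}, Springer, Heidelberg, 2014, 271--279.

\bibitem{Mu} M. M\"uger, On the structure of modular categories, {\em Proc. London Math. Soc.} {\bf 87} (2003), 291--308.

\bibitem{N} W. Nahm, Quasi-rational fusion products, {\em Internat. J. Modern Phys. B} {\bf 8} (1994), 3693--3702.

\bibitem{R} G. Radobolja, Subsingular vectors in Verma modules, and tensor product of weight modules over the twisted Heisenberg--Virasoro algebra and $W(2,2)$ algebra, {\em J. Math. Phys.} {\bf 54} (2013), 071701.

\bibitem{RR} J. Rasmussen, C. Raymond, Higher-order Galilean contractions, {\em Nuclear Phys. B} {\bf 945} (2019), 114680.

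\bibitem{ZD} W. Zhang, C. Dong, $W$-algebra $W(2,2)$ and the vertex operator algebra $L(\frac12,0)\otimes L(\frac12,0)$, {\em Comm. Math. Phys.} {\bf 285} (2009), 991--1004.

\end{thebibliography}

\end{document}
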